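\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{q}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cu}{\mathcal U}
\newcommand{\cv}{\mathcal V}
\newcommand{\cw}{\mathcal W}
\newcommand{\cp}{\mathcal P}
\newcommand{\PP}{\mathbf P}
\newcommand{\cc}{\mathfrak c}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\rk}{\le_{RK}}
\newcommand{\tk}{\le_{T}}
\newcommand{\rest}{\mathord\upharpoonright}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\core}{\operatorname{core}}

\title{The first-order theory of the P-points}
\author{Claude}
\date{Autonomous unpublished manuscript}
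\keywords{P-point, Rudin-Keisler order, Tukey reducibility, third-order arithmetic, automorphism}
\subjclass[2020]{03E05, 03E50, 03D35, 03H15, 54D80}

\begin{document}

\begin{abstract}
Assuming the Continuum Hypothesis, the first-order theory of the Rudin-Keisler ordering of the P-points is shown to be recursively isomorphic to true third-order arithmetic. The same is proved for the Tukey ordering of the P-points above any selective ultrafilter. Both results come from a coding theorem: in either ordering, one formula with two parameters defines all the bounded antichains above a selective ultrafilter. Consequently, even the Generalized Continuum Hypothesis does not decide these theories. It is also shown that, under the Continuum Hypothesis, both orderings of the P-points have $2^{2^{\cc}}$ automorphisms.
\end{abstract}
\maketitle

\section{Introduction}

Since the work of Blass \cite{blassrk}, the order structure of the P-points has mostly been studied by assuming the Continuum Hypothesis ($\CH$), or a weakening of it, and constructing one configuration at a time. This paper is about the structure as a whole.

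\begin{q}\label{q:main}
Assume $\CH$. What is the first-order theory of the P-points under Rudin-Keisler or Tukey reducibility? Does $\CH$ determine it? Does the ordering distinguish its elements from one another?
\end{q}

Ultrafilters on countable sets are assumed to be non-principal. Such an ultrafilter $\cu$ is a \emph{P-point} if any countably many members of $\cu$ have a pseudointersection in $\cu$. It is \emph{selective} if every function on its domain is constant or one-to-one on a member of $\cu$.

\begin{definition}
We write $\cw\rk\cv$ if $\cw=f(\cv)=\{B:f^{-1}(B)\in\cv\}$ for some function $f$. We write $\cw\tk\cv$ if some $\subset$-monotone map sends $\cv$ onto a base of $\cw$. These are the \emph{Rudin-Keisler} (RK) and \emph{Tukey} reducibilities. The set of P-points on $\omega$ is denoted by $\PP$, and for a selective $\cu$ we put $\PP(\cu)=\{\cv\in\PP:\cu\rk\cv\}$.
\end{definition}

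RK reducibility implies Tukey reducibility. When speaking of theories, antichains or automorphisms, we identify a quasi-order with its quotient partial order.

Blass \cite{blassrk} embedded $\omega_1$ and the real line into $\seq{\PP,\rk}$ under Martin's Axiom. Rosen \cite{rosen} and Laflamme \cite{laflamme} obtained well-ordered initial segments. Dobrinen and Todorcevic \cite{dt} and Raghavan and Todorcevic \cite{rt} developed the Tukey theory of P-points, and Dobrinen, Mijares and Trujillo \cite{dmt} realized the finite Boolean algebras as Tukey initial segments. Under Martin's Axiom, Raghavan and Shelah \cite{rs} embedded $\cp(\omega)/\mathrm{FIN}$ into both orderings. Kuzeljevic and Raghavan \cite{kr} built a chain of length $\cc^+$ under $\CH$, and further results on long chains appear in \cite{rv,star}. A recent survey is \cite{survey}. Our main result determines the exact complexity of the theory to which such investigations belong.

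\begin{theorem}[$\CH$]\label{t:main}
Let $\cu$ be selective. The first-order theory of each of the following structures is recursively isomorphic to true third-order arithmetic:
\[
\seq{\PP,\rk},\qquad \seq{\PP(\cu),\rk},\qquad \seq{\PP(\cu),\tk},\qquad \seq{\PP,\tk,\cu}.
\]
\end{theorem}

Since ultrafilters are sets of reals, no greater complexity is possible. Every statement about sets of reals, for instance $\diamondsuit$ or Suslin's Hypothesis, is equivalent under $\CH$ to a first-order property of the RK ordering of the P-points. So $\CH$, although it suffices for all the constructions mentioned above, does not settle the elementary properties of this ordering (Corollary \ref{c:gch}). Note that for the Tukey ordering of \emph{all} P-points our result uses one parameter. We do not know whether it can be removed.

Embedding theorems alone do not yield Theorem \ref{t:main}. A sentence cannot refer to a particular, carefully constructed family of P-points. It has to quantify over all candidates and reject the wrong ones. For this we need to control the subsets of families that we did not construct.

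\begin{theorem}[$\CH$]\label{t:coding}
Let $\cu$ be selective, let $\le$ be either $\rk$ or $\tk$, and let $\theta(x;r,w)$ be the formula
\[
\exists y\,\bigl[\,y\le w\ \wedge\ y\not\le r\ \wedge\ \forall z\,[(z\le y\wedge z\le r)\Rightarrow z\le x]\,\bigr].
\]
For every $Q\subset\PP(\cu)$ that is bounded above in $\seq{\PP(\cu),\le}$, there are $r,w\in\PP(\cu)$ such that $r$ is an upper bound of $Q$ and $\theta(x;r,w)$ defines $\{x:\exists q\in Q\ [q\le x]\}$ in $\seq{\PP(\cu),\le}$.
\end{theorem}

In spite of this expressive power, the last part of Question \ref{q:main} has a negative answer.

\begin{theorem}[$\CH$]\label{t:aut}
The structures $\seq{\PP(\cu),\rk,\tk}$, for selective $\cu$, are all isomorphic. Every permutation of the RK classes of selective ultrafilters extends to an automorphism of $\seq{\PP,\rk}$ that also preserves $\tk$. Each of $\seq{\PP,\rk}$ and $\seq{\PP,\tk}$ has $2^{2^{\cc}}$ automorphisms.
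\end{theorem}

Theorem \ref{t:main} is an analogue of Simpson's theorem \cite{simpson} that the theory of the Turing degrees is equivalent to second-order arithmetic. Theorem \ref{t:coding} plays the role of the Slaman--Woodin coding of countable sets of degrees \cite{sw}. Third-order arithmetic is known to arise in a similar way from the Medvedev and Muchnik degrees \cite{lns,shafer} and from the Weihrauch degrees \cite{weihrauch}.

Our proofs take place in the ultrapower of $V_\omega$ by $\cu$. Treating the ultrafilters above $\cu$ as ultrafilters of internal sets is an idea of Blass \cite{blassend}; see also \cite{blassint} and the bounded minimal extensions in \cite{blasstypes}. The products of large sets used below descend from a construction in \cite{blassrk} and from the hypercube spaces of \cite{dmt}. Here the number of coordinates is nonstandard, and the coordinates are tied to arbitrary given P-points.

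\section{Preliminaries}\label{sec:prelim}

A natural number is the set of its predecessors, and $f''A$ is the image of $A$ under $f$. We use the following standard facts (see \cite{blassrk,survey}). The P-points are closed downwards under $\rk$. A function on the domain of a P-point is constant or finite-to-one on one of its members. The selective ultrafilters are exactly the RK-minimal ones, and under $\CH$ they fall into $2^{\cc}$ RK classes. If $\cu$ is selective, then
\begin{equation}\label{e:sparse}
\forall g\in\omega^\omega\ \exists H\in\cu\ \forall n,n'\in H\ [n<n'\Rightarrow g(n)<n'].
\end{equation}
We also need two results on Tukey reducibility.

\begin{theorem}[Dobrinen and Todorcevic \cite{dt}]\label{t:dt}
If $\cv$ is a P-point and $\cw\tk\cv$, then some continuous monotone $\phi:\cp(\omega)\to\cp(\omega)$ sends $\cv$ onto a base of $\cw$.
\end{theorem}

\begin{theorem}[Raghavan and Todorcevic \cite{rt}]\label{t:rt}
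If $\cu$ is selective, $\cv$ is a P-point and $\cu\tk\cv$, then $\cu\rk\cv$.
\end{theorem}

For the rest of the paper fix a selective $\cu$, and let $M=M_{\cu}$ be the ultrapower $\seq{V_\omega,\in}^{\omega}/\cu$. It is $\aleph_1$-saturated and has size $\cc$. Its elements are called \emph{internal} sets. For an internal $X$, both $|X|$ and $\cp(X)$ are computed in $M$, so $|X|$ is a possibly nonstandard natural number.

\begin{definition}\label{d:types}
A \emph{filter on} a nonempty internal set $X$ is a proper, possibly principal, filter in the Boolean algebra of internal subsets of $X$. It is a \emph{P-filter} if any countably many of its members have a common subset in the filter. A maximal filter that is a P-filter is called a \emph{P-type}.

Let $F$ and $G$ be filters on $X$ and $Y$. We write $G\rk F$ if $G=f(F)$ for an internal $f:X\to Y$. We write $G\tk F$ if an internal monotone map $\cp(X)\to\cp(Y)$ sends $F$ onto a base of $G$.
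\end{definition}

Both relations are transitive, and the first implies the second. Images of P-types are P-types, and a filter generated by a decreasing $\omega_1$-sequence is a P-filter. We freely restrict a P-type to one of its members or copy it along an internal injection.

Let $X$ be represented by a sequence $\seq{X_n:n<\omega}$ of nonempty finite sets, and put $\hat X=\{\seq{n,v}:v\in X_n\}$. For $A\subset\hat X$ and $H\subset\omega$, let $A_n=\{v:\seq{n,v}\in A\}$ and $A\rest H=\{\seq{n,v}\in A:n\in H\}$. Let $[A]$ be the internal set represented by $\seq{A_n:n<\omega}$. A maximal filter $p$ on $X$ gives an ultrafilter
\[
\hat p=\{A\subset\hat X:[A]\in p\}.
\]
The ultrafilters of this form are exactly the ultrafilters on $\hat X$ whose first projection is $\cu$.

\begin{lemma}\label{l:rk}
Up to isomorphism, the members of $\PP(\cu)$ are exactly the ultrafilters $\hat p$, where $p$ is a P-type. For P-types $p$ and $q$, $q\rk p$ if and only if $\hat q\rk\hat p$.
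\end{lemma}

\begin{proof}
A map sending a P-point to $\cu$ can be taken finite-to-one, so every member of $\PP(\cu)$ is isomorphic to $\hat p$ for some maximal filter $p$. If $\hat p$ is a P-point, then $p$ is a P-type because $A\subset^*A'$ implies $[A]\subset[A']$. Conversely, let $p$ be a P-type and let $A^i\in\hat p$ for $i<\omega$. Take $A\in\hat p$ with $[A]\subset[A^i]$ for all $i$, and a pseudointersection $H\in\cu$ of the sets $\{n:A_n\subset A^i_n\}$. Then $A\rest H\in\hat p$ is a pseudointersection of the $A^i$.

Next we observe that any two maps $\pi,\pi'$ sending a P-point $\cw$ to $\cu$ agree on a member of $\cw$. We may assume that both are finite-to-one. Let $g(n)$ bound $\pi(m)$ and $\pi'(m)$ for all $m$ such that $\pi(m)=n$ or $\pi'(m)=n$. If $H$ is as in (\ref{e:sparse}), then $\pi$ and $\pi'$ agree on $\pi^{-1}(H)\cap\pi'^{-1}(H)$.

Hence a map sending $\hat p$ to $\hat q$ preserves the first coordinate on a member of $\hat p$. It therefore represents an internal map sending $p$ to $q$. The converse is clear.
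\end{proof}

The corresponding statement for Tukey reducibility takes more work, because the $n$th section of $\phi(A)$ may depend on many sections of $A$. We first eliminate the dependence on later sections, and then the dependence on earlier ones.

\begin{lemma}\label{l:tukey}
The set $\PP(\cu)$ is closed downwards in $\seq{\PP,\tk}$. For P-types $p$ and $q$, $q\tk p$ if and only if $\hat q\tk\hat p$.
\end{lemma}

\begin{proof}
If $q\tk p$ is witnessed by a map represented by the monotone maps $\phi_n$, then $A\mapsto\{\seq{n,u}:A_n\ne\emptyset\wedge u\in\phi_n(A_n)\}$ sends $\hat p$ onto a base of $\hat q$.

Now let $p$ be a P-type on $X$, and let $\cw\tk\hat p$ be a P-point. Fix a continuous monotone $\phi$ on $\cp(\hat X)$ as in Theorem \ref{t:dt}. Choose $B\in\cw$ such that for every finite $s\subset\hat X$, either $B\subset^*\phi(s)$ or $B\cap\phi(s)$ is finite. Choose $A^0\in\hat p$ with $B\setminus\phi(A^0)$ infinite. Then $B\cap\phi(s)$ is finite for each finite $s\subset A^0$. Replacing $\phi(A)$ by $(B\cap\phi(A\cap A^0))\setminus\phi(\emptyset)$, we may assume that $\phi(\emptyset)=\emptyset$ and that $\phi$ sends finite sets to finite sets.

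For $m\in\phi(\hat X)$, let $d(m)$ be least such that $m\in\phi(\hat X\rest(d(m)+1))$. The function $d$ is finite-to-one. By continuity there is $c(m)\ge d(m)$ such that the truth of $m\in\phi(A)$ depends only on $A\rest(c(m)+1)$. By (\ref{e:sparse}) there is $H\in\cu$ meeting each interval $[d(m),c(m)]$ in at most one point. Call this point $\pi(m)$ when it exists. If $A\subset\hat X\rest H$ and $m\in\phi(A)$, then $\pi(m)$ exists, $A_{\pi(m)}\ne\emptyset$, and
\begin{equation}\label{e:causal}
m\in\phi\bigl(A\rest(\pi(m)+1)\bigr).
\end{equation}
In particular $\pi''\phi(\hat X\rest H')\subset H'$ for all $H'\subset H$. So $\pi(\cw)=\cu$, which proves the first assertion.

Suppose further that $\cw=\hat q$. By the observation in the proof of Lemma \ref{l:rk}, after intersecting the values of $\phi$ with a fixed member of $\hat q$ we may assume that $\pi$ is the first projection. For finite $s\subset\hat X$ and $a\subset X_n$ put
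\[
\phi^s_n(a)=\bigl(\phi(s\cup(\{n\}\times a))\bigr)_n .
\]
These maps represent an internal monotone map $\phi^s$. Assume for a contradiction that no $\phi^s$ witnesses $q\tk p$.

Call $s$ \emph{positive} if $\phi^s$ sends $p$ into $q$. Since $q$ is a P-type, there is one $B^*\in\hat q$ such that $\phi^s([A])\not\subset[B^*]$ for all positive $s$ and all $A\in\hat p$. Fix $A\in\hat p$ with $A\subset\hat X\rest H$ and $\phi(A)\subset B^*$. For finite $s\subset A$ we have $\phi^s([A])\subset[B^*]$, so $s$ is not positive. Thus there are $A^s\in\hat p$ and $B^s\in\hat q$ with $\phi^s_n(A^s_n)\cap B^s_n=\emptyset$ for all $n$. Take pseudointersections $A'\subset A$ of the $A^s$ and $B'$ of the $B^s$, in $\hat p$ and $\hat q$ respectively. For each finite $s\subset A$,
\[
\phi^s_n(A'_n)\cap B'_n=\emptyset
\]
holds for all but finitely many $n$. By (\ref{e:sparse}) there is $H'\in\cu$ such that it holds whenever $n\in H'$ and $s\subset A\rest(H'\cap n)$. Now (\ref{e:causal}) shows that $\phi(A'\rest H')$ is disjoint from $B'\rest H'$. This is impossible, as both sets belong to $\hat q$.
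\end{proof}

\begin{proof}[Proof of Theorem \ref{t:aut}]
Under $\CH$, the ultrapowers $M_{\cu}$ are elementarily equivalent saturated structures of size $\aleph_1$, so they are isomorphic. Definition \ref{d:types} refers only to $\seq{M,\in}$. Lemmas \ref{l:rk} and \ref{l:tukey} therefore give the first assertion.

By Lemma \ref{l:tukey} and Theorem \ref{t:rt}, a P-point that is Tukey comparable with a member of $\PP(\cu)$ belongs to $\PP(\cu)$. Since selective ultrafilters are RK-minimal, $\PP(\cu)$ and $\PP(\cu')$ are disjoint unless $\cu\equiv_{RK}\cu'$. So we may permute these sets arbitrarily by isomorphisms, fixing all other P-points. This gives $2^{2^{\cc}}$ automorphisms of each ordering, and there cannot be more because $|\PP|\le2^{\cc}$.
\end{proof}

\section{Main lemmas}\label{sec:main}

From now on we assume $\CH$, so that $|M|=\aleph_1$, and we work with P-types instead of P-points. Our constructions apply finite Ramsey theorems $\omega_1$ times in succession. The next notion provides enough room for this. It will also give most of the non-reducibilities that we need. Note that recursive functions are definable in $V_\omega$, and so they act on the numbers of $M$.

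\begin{definition}
Let $e\in M$ be a nonstandard number. A number $N\in M$ is \emph{$e$-small} if $N\le g(e)$ for some recursive $g$, and \emph{$e$-large} otherwise. A P-type is \emph{$e$-large} if the size of each of its members is $e$-large. We omit $e$ when it is understood.
\end{definition}

\begin{remark}\label{r:size}
The following facts will be used repeatedly.
\begin{enumerate}
\item The small numbers have a countable cofinal subset. By saturation, countably many large numbers have a large lower bound.
\item If $N$ is large and $g$ is recursive, then $g(N')\le N$ for some large $N'$. Indeed, we may assume that $g$ is strictly increasing, and then the greatest $N'$ with $g(N')\le N$ is large.
\item\label{i:small} If $p$ is a P-type on $X$, $|X|\le e$, and $y\tk p$ is a P-type, then $y$ is not $e$-large. To see this, let $\phi$ be the reduction, and internally pick one point from each nonempty value of $\phi$. These at most $2^e$ points form a set meeting every member of $y$, so this set is in $y$.
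\end{enumerate}
\end{remark}

We need a version of the canonical Ramsey theorem of Erd\H{o}s and Rado \cite{er} for several functions on a product. Let $D$ be a finite set, and let $a=\seq{a_d:d\in D}$ be a sequence of finite sets of numbers. The \emph{shape} of $a$ is the function $\sigma(d)=|a_d|$. A \emph{position} of $\sigma$ is a pair $\seq{d,l}$ with $l<\sigma(d)$. We write $a(d,l)$ for the $l$th element of $a_d$, counting from $0$.

\begin{lemma}\label{l:canon}
There is a recursive function $\rho$ with the following property. Let $|X|,|D|\le N$, let $R\ge\rho(N)$, and let $f$ be a function on $X\times\cp(R)^D$. Then there are sets $I_d\in[R]^N$ $(d\in D)$ and, for each $v\in X$ and each shape $\sigma\in(N+1)^D$, a set of positions of $\sigma$, called \emph{essential for} $\seq{v,\sigma}$, such that the following hold whenever $v,v'\in X$, $a,a'\in\prod_{d}\cp(I_d)$, and $a$ has shape $\sigma$:
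\begin{enumerate}
\item\label{c:zero} if $a'$ has shape $\sigma$, then $f(v,a)=0\Leftrightarrow f(v,a')=0$;
\item\label{c:agree} if $a'$ has shape $\sigma$ and agrees with $a$ at all positions essential for $\seq{v,\sigma}$, then $f(v,a)=f(v,a')$;
\item\label{c:core} if $f(v,a)=f(v',a')$ and $\seq{d,l}$ is essential for $\seq{v,\sigma}$, then $a(d,l)\in a'_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider only sequences $a$ with $|a_d|\le N$ for all $d$. The \emph{pattern} of a pair $\seq{a,a'}$ is obtained by mapping the numbers occurring in it, of which there are at most $2N^2$, increasingly onto an initial segment of $\omega$. By the finite Ramsey theorem, for a suitable recursive $\rho$ there is $K\subset R$ of size $2N|D|$ such that, for $a,a'$ with entries in $K$, the truth values of $f(v,a)=0$ and of $f(v,a)=f(v',a')$ depend only on $v$, $v'$ and the pattern of $\seq{a,a'}$.

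List $K$ as $x_0<x_0^+<x_1<x_1^+<\cdots$, and divide the numbers $x_i$ into consecutive runs $I_d$ of length $N$. Then (\ref{c:zero}) holds. Declare $\seq{d,l}$ essential for $\seq{v,\sigma}$ if replacing $a(d,l)$ by $a(d,l)^+$ changes the value $f(v,a)$. This does not depend on the choice of $a\in\prod_d\cp(I_d)$ of shape $\sigma$.

If two sequences of shape $\sigma$ differ at a single position, then, taken in the right order, they have the same pattern as the pair used to test that position. So they have the same value if the position is inessential. Given $a,a'$ as in (\ref{c:agree}), we can pass from either of them to their positionwise minimum by lowering one entry at a time, from left to right. Only inessential positions are changed, and (\ref{c:agree}) follows.

For (\ref{c:core}), suppose that $a(d,l)\notin a'_d$, and obtain $a^+$ from $a$ by replacing $a(d,l)$ with $a(d,l)^+$. The pairs $\seq{a,a'}$ and $\seq{a^+,a'}$ have the same pattern. Hence $f(v,a^+)=f(v',a')=f(v,a)$, and $\seq{d,l}$ is inessential.
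\end{proof}

Lemma \ref{l:canon} holds in $M$ by \L o\'s's theorem. By Remark \ref{r:size}, if $|X|$ and $|D|$ are small and $R$ is large, then $N$ can be taken large. We apply the lemma to partial functions by extending them arbitrarily, and we drop $v$ when $X$ is a singleton.

The next lemma is the basis of the Tukey coding. It stores a P-filter $F$ in a P-type $w$ generated by products. The members of $F$ are recorded as the sets of coordinates on which these products have more than one point. The lemma says that a P-type below $w$ either is below $F$ or recovers a filter extending $F$.

For a P-type $w$ on an internal set $R^D$ and an internal $E\subset D$, let $w_E$ be the image of $w$ under restriction to $E$. If $F$ is a filter on $D$ and $E$ meets all of its members, let $F_E=\{B\cap E:B\in F\}$.

\begin{lemma}\label{l:cube}
Let $F$ be a P-filter on $D$, let $e\ge|D|$ be nonstandard, and let $R$ be $e$-large. There is a P-type $w$ on $R^D$ such that for every internal $E\subset D$ meeting all members of $F$:
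\begin{enumerate}
\item\label{u:one} $w_E$ is $e$-large and $F_E\tk w_E$;
\item\label{u:two} if $y\tk w_E$ is a P-type, then either $y\tk F_E$, or else $y$ is $e$-large and $G\tk y$ for some P-filter $G\supset F_E$ on $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{box} is an internal product $\prod_{d}C_d$ of nonempty subsets of $R$. It is a \emph{$(B,N)$-box} if $|C_d|=N$ for $d\in B$ and $|C_d|=1$ for $d\notin B$. We build a decreasing sequence of $(B_\alpha,N_\alpha)$-boxes $S_\alpha=\prod_{d\in D}C^\alpha_d$ $(\alpha<\omega_1)$, with $B_\alpha\in F$ and $N_\alpha$ large, such that:
\begin{enumerate}[label=(\alph*)]
\item the $B_\alpha$ form a base of $F$, and the $N_\alpha$ are coinitial in the large numbers;
\item every internal subset of $R^D$ contains or is disjoint from some $S_\alpha$;
\item for every $E$ as above and every internal function $f$ on the boxes in $R^E$, there is $\alpha$ such that the conclusions of Lemma \ref{l:canon} hold for $f$ on the boxes contained in $\prod_{d\in E}C^\alpha_d$. Here such a box is identified with the sequence of its factors indexed by $B_\alpha\cap E$.
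\end{enumerate}
There are $\aleph_1$ requirements. Start with $S_0=R^D$ and meet one requirement at each successor step. For (a), just shrink the box. For (b) and (c), identify each $C^\alpha_d$, $d\in B_\alpha$, with $N_\alpha$ in increasing order, apply Lemma \ref{l:canon}, and shrink the factors indexed by $B_\alpha\setminus E$ to the new size. In the case of (b) take $E=D$ and use clause (\ref{c:zero}) for the characteristic function, evaluated on one-point boxes. At a limit step choose $B_\alpha\in F$ and a large $N_\alpha$ below all the earlier ones. Saturation gives a $(B_\alpha,N_\alpha)$-box inside all the earlier boxes.

The $S_\alpha$ generate a P-type $w$. In what follows we use only (a) and (c), which pass to the restrictions of the boxes to $E$. So we simplify notation by assuming $E=D$. Clearly $w$ is large. The map sending $Z$ to the set of coordinates at which two members of $Z$ differ is monotone, and it sends $S_\alpha$ to $B_\alpha$. This proves (\ref{u:one}).

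For (\ref{u:two}), let $\phi$ witness $y\tk w$, where $y$ is on a set of positive integers. For a box $a$ let $f(a)=\min\phi(a)$, with $\min\emptyset=0$. Take $\alpha$ as in (c). From now on all boxes are contained in $S_\alpha$, all sets $B$ are internal subsets of $B_\alpha$, and all indices are at least $\alpha$.

\begin{claim}
There is a small $k\ge2$ such that $f$ is nonzero on all $(B,k)$-boxes with $B\in F$.
\end{claim}

\begin{proof}
Whether $f$ is nonzero on a $(B,k)$-box depends only on $B$ and $k$, and this property persists when $B$ or $k$ is increased. If $B\in F$, then for all sufficiently large $\beta$ some $(B,N_\beta)$-box contains $S_\beta$, and $\phi(S_\beta)\neq\emptyset$. By (a), the least $k$ that works for $B$ is small. Let $\{k_n:n<\omega\}$ be cofinal in the small numbers. If each $k_n$ failed for some member of $F$, then all of them would fail for a common subset of these members in $F$, which we have just excluded.
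\end{proof}

Call a box $a$ \emph{good} if $f(a)\ne0$ and $a$ is a $(B,k)$-box for some $B$, not necessarily in $F$. Put
\[
Y_\beta=\{f(a):a\subset S_\beta\text{ is good}\}.
\]
These internal sets are nonempty and decreasing, and $Y_\beta\subset\phi(S_\beta)$. Thus each of them meets every member of $y$, and they form a base of $y$.

\medskip\noindent
Case I: there is $\beta$ such that no good $a\subset S_\beta$ has an essential position $\seq{d,l}$ with $d\in B_\beta$. Two good $(B,k)$-boxes in $S_\beta$ then agree at all essential positions, so they have the same value $h(B)$. For $B'\subset D$ let
\[
\psi(B')=\{h(B):B\subset B'\text{ and $S_\beta$ contains a good $(B,k)$-box}\}.
\]
This map is internal and monotone. If $\gamma\ge\beta$, then $S_\gamma$ contains a $(B,k)$-box exactly when $B\subset B_\gamma$, and the goodness of such a box depends only on $B$. Hence $\psi(B_\gamma)=Y_\gamma$, and $y\tk F$.

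\medskip\noindent
Case II: for every $\beta$ some good $a\subset S_\beta$ has an essential position $\seq{d,l}$ with $d\in B_\beta$. Keeping the shape of $a$, move the other entries of $a_d$ to the two ends of $C^\beta_d$. The entry $a(d,l)$ can then be varied over at least $N_\beta-k$ elements of $C^\beta_d$. By Lemma \ref{l:canon}(\ref{c:core}), the resulting good boxes have distinct values. So $|Y_\beta|\ge N_\beta-k$, and $y$ is large.

For $m\in Y_\alpha$ define
\[
\core(m)=\{\seq{d,t}:t\in a_d\text{ for every good $a$ with }f(a)=m\}.
\]
Let $\Delta(Y)$ be the set of those $d$ for which $\bigcup_{m\in Y\cap Y_\alpha}\core(m)$ contains at least two pairs with first coordinate $d$. The map $\Delta$ is internal and monotone. By Lemma \ref{l:canon}(\ref{c:core}), $\seq{d,a(d,l)}\in\core(f(a))$ whenever $a$ is good and $\seq{d,l}$ is essential. The boxes of the previous paragraph therefore show that $\Delta(Y_\beta)\ne\emptyset$. On the other hand, if $m\in Y_\beta$ and $\seq{d,t}\in\core(m)$, then $t\in C^\beta_d$. So $\Delta(Y_\beta)\subset B_\beta$. The sets $\Delta(Y_\beta)$ thus generate a P-filter $G\supset F$, and $\Delta$ witnesses $G\tk y$.
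\end{proof}

A small addition to this construction provides an independent family of P-types. In Section \ref{sec:arith} it will carry a copy of the standard model of arithmetic.

\begin{lemma}\label{l:indep}
Let $e$ be nonstandard. There is a P-type $u$ on a set $R^e$ such that for all nonempty internal $E,E'\subset e$,
\[
E\subset E'\ \Leftrightarrow\ u_E\rk u_{E'}\ \Leftrightarrow\ u_E\tk u_{E'}.
\]
\end{lemma}

\begin{proof}
It suffices to arrange that $u_{\{d\}}\not\tk u_{e\setminus\{d\}}$ for each $d<e$. Run the construction of Lemma \ref{l:cube} with $D=e$ and $F=\{e\}$, adding a step for every $d<e$ and every internal monotone $\phi:\cp(R^{e\setminus\{d\}})\to\cp(R)$.

Suppose that the factors $C_j$ of the current box have size $N$. Choose a large $N'$ with $2^{(N')^e}+N'\le N$, and shrink each $C_j$ with $j\ne d$ to size $N'$. Remove from $C_d$ the least element of each nonempty $\phi(Z)$ with $Z\subset\prod_{j\ne d}C_j$. At least $N'$ points remain, and we keep $N'$ of them as the new $C_d$. No $Z\subset\prod_{j\ne d}C_j$ now satisfies $\emptyset\ne\phi(Z)\subset C_d$, so $\phi$ will not be a reduction.
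\end{proof}

\section{Adding ultrafilters on top of a bounded set}\label{sec:top}

In this section we prove Theorem \ref{t:coding}. Given P-types $q_i$ $(i<\omega_1)$ with an upper bound, we put a large P-type $t_i$ on top of each $q_i$, and a single P-type $w$ on top of all the $t_i$. The next definition lists what is required of them.

\begin{definition}\label{d:code}
Let $\le$ be $\rk$ or $\tk$. A pair $\seq{r,w}$ of P-types is a \emph{$\le$-code} for $\seq{q_i:i<\omega_1}$ if:
\begin{enumerate}
\item\label{k:bound} $q_i\le r$ for all $i$;
\item\label{k:tag} for each $i$ there is a P-type $t_i\le w$ such that $t_i\not\le r$ and every P-type below both $t_i$ and $r$ is below $q_i$;
\item\label{k:all} if $y\le w$ is a P-type and $y\not\le r$, then $q_i\le y$ for some $i$.
\end{enumerate}
\end{definition}

We begin with RK reducibility. A point in the domain of $w$ will be a point in the domain of the given upper bound together with nonstandardly many further coordinates. At each stage countably many of the coordinates have been assigned to the $q_i$. A function either depends on an assigned coordinate, and then it computes the corresponding $t_i$, or it can be made independent of all the coordinates by freezing some unassigned ones.

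\begin{lemma}\label{l:rkcode}
Let $p$ be a P-type on $X$, let $e\ge|X|$ be nonstandard, and let $q_i\rk p$ for $i<\omega_1$. There is an $e$-large P-type $w$ such that $p\rk w$ and $\seq{p,w}$ is a $\rk$-code for $\seq{q_i:i<\omega_1}$.
\end{lemma}

\begin{proof}
We may assume that $q_i=f_i(p)$ with $f_i:X\to X$ internal. After re-indexing with repetitions, we may also assume that $f_n=f_0$ for $n<\omega$. Fix a large $R$. A \emph{condition} is an internal set of the form
\[
S=\{\seq{v,z}\in A\times R^e:\forall j<e\ [z(j)\in C(j,v)]\},
\]
where $A\in p$, and where for some internal $J\subset e$ and some large $N$ the sets $C(j,v)\subset R$ have size $N$ for $j\in J$ and size $1$ for $j\notin J$.

We construct decreasing conditions $S_\alpha$, with data $A_\alpha,J_\alpha,N_\alpha,C_\alpha$, and distinct coordinates $j_\alpha\in J_\alpha$ $(\alpha<\omega_1)$. Once $S_i$ and $j_i$ are chosen, we define $\tau_i$ on $S_i$ by
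\[
\tau_i(v,z)=\seq{f_i(v),n},\quad\text{where $z(j_i)$ is the $n$th element of }C_i(j_i,v).
\]
For all $i\le\alpha$ we maintain the following:
\begin{equation}\label{e:unif}
j_i\in J_\alpha,\text{ and for $v\in A_\alpha$, }\{\tau_i(v,z):\seq{v,z}\in S_\alpha\}\text{ depends only on }f_i(v).
\end{equation}
This is automatic when $i=\alpha$. Since the second coordinate of $\tau_i(v,z)$ increases with $z(j_i)$, (\ref{e:unif}) has the following consequence for $\seq{v,z},\seq{v',z'}\in S_\alpha$:
\begin{itemize}
\item[$(*)$] $\tau_i(v,z)=\tau_i(v',z')$ if and only if $f_i(v)=f_i(v')$ and the index of $z(j_i)$ in $C_\alpha(j_i,v)$ equals the index of $z'(j_i)$ in $C_\alpha(j_i,v')$.
\end{itemize}

Put $S_n=X\times R^e$ and $j_n=n$ for $n<\omega$. Each $J_\alpha$ will be an internal set containing $\omega$. It is therefore uncountable, and a new $j_\alpha$ is always available. At a limit $\alpha$, choose $A_\alpha\in p$ contained in all the earlier $A_\beta$. The requirements on $J_\alpha,N_\alpha,C_\alpha$, including the largeness of $N_\alpha$ and (\ref{e:unif}) for $i<\alpha$, form a countable set of formulas. Any finitely many of them are satisfied by restricting some $S_\beta$ to $A_\alpha$. So $S_\alpha$ exists by saturation.

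Let $\seq{g_\alpha:\omega\le\alpha<\omega_1}$ list every internal function on $X\times R^e$ cofinally often. Given $S_\alpha$ and $j_\alpha$, with $\alpha\ge\omega$, use saturation to find an internal sequence $\seq{\ell_j:j\in J_\alpha}$ of maps $X\to X$ with $\ell_{j_i}=f_i$ for all $i\le\alpha$. Put $D=J_\alpha\times X$. For $v\in A_\alpha$, let $\sigma_v$ be the shape with value $1$ at the pairs $\seq{j,\ell_j(v)}$ and value $0$ elsewhere. A sequence $a\in\cp(N_\alpha)^D$ of shape $\sigma_v$ describes a point $\seq{v,z}\in S_\alpha$: the unique member of $a_{\seq{j,\ell_j(v)}}$ is the index of $z(j)$ in $C_\alpha(j,v)$. Put $f(v,a)=g_\alpha(v,z)$, and apply Lemma \ref{l:canon} to get sets $I_d$ of a large size. For $j\in J_\alpha$, keep only those elements of $C_\alpha(j,v)$ whose indices lie in $I_{\seq{j,\ell_j(v)}}$. By $(*)$, the resulting condition $S'$ satisfies (\ref{e:unif}) for all $i\le\alpha$. Say that $j$ is \emph{essential at} $v$ if $\seq{\seq{j,\ell_j(v)},0}$ is essential for $\seq{v,\sigma_v}$.

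\medskip\noindent
Case I: for some $i\le\alpha$, the set of $v$ at which $j_i$ is essential belongs to $p$. Let $S_{\alpha+1}$ be the restriction of $S'$ to this set. Suppose that $\seq{v,z},\seq{v',z'}\in S_{\alpha+1}$ are described by $a,a'$ and that $g_\alpha(v,z)=g_\alpha(v',z')$. By Lemma \ref{l:canon}(\ref{c:core}), the unique member of $a_{\seq{j_i,f_i(v)}}$ belongs to $a'_{\seq{j_i,f_i(v)}}$. So $f_i(v')=f_i(v)$, and $(*)$ gives $\tau_i(v,z)=\tau_i(v',z')$. Thus $\tau_i$ factors through $g_\alpha$ on $S_{\alpha+1}$.

\medskip\noindent
Case II: there is no such $i$. Since $p$ is a P-type, there is $A_{\alpha+1}\subset A_\alpha$ in $p$ such that no $j_i$, $i\le\alpha$, is essential at any of its points. Let $J_{\alpha+1}$ consist of the $j\in J_\alpha$ that are not essential at any point of $A_{\alpha+1}$. Obtain $S_{\alpha+1}$ by restricting $S'$ to $A_{\alpha+1}$ and keeping only the least element of each factor with $j\notin J_{\alpha+1}$. By Lemma \ref{l:canon}(\ref{c:agree}), $g_\alpha(v,z)$ depends only on $v$ on $S_{\alpha+1}$. If $g_\alpha$ is two-valued, shrink $A_{\alpha+1}$ further so that $g_\alpha$ becomes constant.

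\medskip
This completes the construction. Each $\tau_i$ takes a large number of values on every $S_\alpha$ with $\alpha\ge i$. So Case I never occurs for a two-valued function, and the $S_\alpha$ generate a P-type $w$. It is large, and its first projection is $p$. Put $t_i=\tau_i(w)$. Then $q_i\rk t_i\rk w$, and $t_i$ is large, so $t_i\not\rk p$ by Remark \ref{r:size}(\ref{i:small}).

Every $y\rk w$ has the form $g_\alpha(w)$. In Case I some $t_i$ is below $y$, and in Case II $y\rk p$. This gives clause (\ref{k:all}) of Definition \ref{d:code}. For clause (\ref{k:tag}), suppose that $y=h(t_i)\rk p$. Take $\alpha\ge i$ such that $g_\alpha$ extends $h\circ\tau_i$. Case I cannot occur at $\alpha$, since it would put some $t_{i'}$ below $p$. So for each $v\in A_{\alpha+1}$ the map $h$ is constant on $\{\tau_i(v,z):\seq{v,z}\in S_{\alpha+1}\}$. By (\ref{e:unif}), the constant depends only on $f_i(v)$. Hence $y\rk q_i$.
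\end{proof}

In the Tukey case the $q_i$ are not given to us as images of a single P-type. Instead we place copies of them side by side, in such a way that they converge, and apply Lemma \ref{l:cube} to their intersection.

\begin{lemma}\label{l:tcode}
If $p$ and $q_i$ $(i<\omega_1)$ are P-types with $q_i\tk p$, then $\seq{q_i:i<\omega_1}$ has a $\tk$-code.
\end{lemma}

\begin{proof}
Let $p$ be on $X$. By Lemma \ref{l:rkcode} there is a P-type $q_\infty$, on some set $D$, such that $p\rk q_\infty$ and all members of $q_\infty$ have more than $2^{|X|+1}$ elements. Every member of $q_\infty$ then has a subset of size $2^{|X|}$ that is not in $q_\infty$. As in Remark \ref{r:size}(\ref{i:small}), each $q_i$ has a member of size at most $2^{|X|}$. So we can recursively choose a decreasing base $\seq{D_i:i<\omega_1}$ of $q_\infty$ and sets $E_i\subset D_i\setminus D_{i+1}$, and replace each $q_i$ by a copy on $D$ with $E_i\in q_i$. Put
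\[
F=\bigcap_{i<\omega_1}q_i .
\]
The $E_i$ are pairwise disjoint, so $F_{E_i}$ is the restriction of $q_i$ to $E_i$. In particular $q_i\tk F$.

\begin{claim}\label{cl:F}
$F$ is a P-filter, and every P-filter $G\supset F$ on $D$ satisfies $q_i\tk G$ for some $i<\omega_1$.
\end{claim}

\begin{proof}
A set outside $q_\infty$ is disjoint from some $D_i$, and $D_i\in q_i$. So $F\subset q_\infty$. Given $B_n\in F$ $(n<\omega)$, choose $\alpha$ and sets $A_i\in q_i$ $(i<\alpha)$ such that $D_\alpha$ and all the $A_i$ are contained in every $B_n$. By saturation there is an internal $B$ that contains $D_\alpha$ and all the $A_i$ and is contained in every $B_n$. Then $B\in F$.

If $G\subset q_i$ for some $i$, then $B\mapsto B\cap E_i$ witnesses $q_i\tk G$. Otherwise, for each $\alpha$ the P-filter $G$ has a member $B$ that lies in no $q_i$ with $i<\alpha$. Then $B\setminus D_\alpha$ lies in no $q_i$ at all, so its complement is in $F\subset G$. Hence $D_\alpha\in G$. It follows that $G=q_\infty$, and $q_0\tk p\tk G$.
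\end{proof}

Apply Lemma \ref{l:cube} once to obtain a P-type $r$ with $F\tk r$. This gives clause (\ref{k:bound}) of Definition \ref{d:code}. Apply it again, with $e$ also bounding the size of the set on which $r$ lives, to obtain $w$. By Remark \ref{r:size}(\ref{i:small}), no P-type Tukey below $r$ is $e$-large.

Put $t_i=w_{E_i}$. It is $e$-large, so $t_i\not\tk r$. If $y$ is below both $t_i$ and $r$, then Lemma \ref{l:cube}(\ref{u:two}) gives $y\tk F_{E_i}$, that is, $y\tk q_i$. This proves clause (\ref{k:tag}). Finally, if $y\tk w$ and $y\not\tk r$, then $y\not\tk F$. So $G\tk y$ for some P-filter $G\supset F$, and clause (\ref{k:all}) follows from Claim \ref{cl:F}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:coding}]
By Lemmas \ref{l:rk} and \ref{l:tukey} we may work with P-types. If $Q$ is empty, take $r=w$. Otherwise note that an internal map reduces at most one P-type to a given upper bound of $Q$, so $Q$ can be listed as $\seq{q_i:i<\omega_1}$. Let $\seq{r,w}$ be a code given by Lemma \ref{l:rkcode} or \ref{l:tcode}. If $q_i\le x$, then $y=t_i$ witnesses $\theta(x;r,w)$. Conversely, if $y$ witnesses $\theta(x;r,w)$, then $q_i\le y$ for some $i$. Since also $q_i\le r$, we get $q_i\le x$.
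\end{proof}

\section{Third-order arithmetic}\label{sec:arith}

Theorem \ref{t:coding} lets us quantify over all bounded antichains, and hence over all subsets of any one of them. The remaining argument follows the pattern familiar from degree theory \cite{simpson,sw}.

\begin{proof}[Proof of Theorem \ref{t:main}]
Work in the partial order $\seq{\PP(\cu),\le}$, where $\le$ is either reducibility. For $r,w\in\PP(\cu)$, let $Q_{r,w}$ be the set of minimal elements of $\{x\le r:\theta(x;r,w)\}$. Every $Q_{r,w}$ is a bounded antichain, and by Theorem \ref{t:coding} every bounded antichain has this form. So quantification over bounded antichains can be effectively translated into first-order quantification.

Bounded antichains $A,T,L_1,\dots,L_n$ determine the $n$-ary relation
\[
\{\seq{x_1,\dots,x_n}\in A^n:\exists t\in T\ \forall i\ \exists y\in L_i\ [t\le y\wedge x_i\le y]\}.
\]
Thus a finite tuple of bounded antichains determines a structure with universe $A$ in any prescribed finite relational language. All subsets of $A$ are bounded antichains. Therefore the truth of a monadic second-order sentence in this structure, \emph{with its set quantifiers ranging over all subsets of $A$}, is a first-order property of the parameters.

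Every structure of size $\aleph_1$ in a finite relational language occurs in this way, up to isomorphism. To see this, take $u$ and $e$ from Lemma \ref{l:indep}. The number $e$ has $\aleph_1$ predecessors in $M$. Divide them externally into two sets $W$ and $W'$ of size $\aleph_1$, and identify the universe of the structure with $W$. Put $A=\{u_{\{d\}}:d\in W\}$. Given an $n$-ary relation on $W$, assign distinct labels $b(\bar d)\in W'$ to its tuples $\bar d=\seq{d_1,\dots,d_n}$. Let $T$ consist of the $u_{\{b(\bar d)\}}$, and let $L_i$ consist of the $u_{\{b(\bar d),d_i\}}$. By Lemma \ref{l:indep}, in both orderings these sets are antichains below $u$, and they determine the given relation.

Now let $\mathfrak N$ be the structure whose universe is the disjoint union of $\omega$ and $\cp(\omega)$, with a predicate for $\omega$, the graphs of addition and multiplication, and membership. It has size $\aleph_1$. A single monadic second-order sentence $\chi$ characterizes $\mathfrak N$ up to isomorphism. It consists of the second-order Peano axioms, extensionality, and the assertion that every subset of the number part is the extension of an element of the other part. A sentence $\varphi$ of third-order arithmetic is a monadic second-order sentence about $\mathfrak N$. Let $\varphi^*$ be the first-order sentence saying that some tuple of bounded antichains determines a model of $\chi\wedge\varphi$. By the last two paragraphs,
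\[
\varphi\text{ is true}\ \Leftrightarrow\ \seq{\PP(\cu),\le}\models\varphi^*.
\]

The minimal elements of $\seq{\PP,\rk}$ are the selective ultrafilters. So $\varphi$ is true if and only if $\seq{\PP,\rk}$ has a minimal element whose upper cone satisfies $\varphi^*$. In $\seq{\PP,\tk,\cu}$, the upper cone of $\cu$ is $\PP(\cu)$ by Theorem \ref{t:rt}. Hence true third-order arithmetic is one-one reducible to each of the four theories.

Conversely, ultrafilters and maps between them can be coded by sets of reals. So being a P-point, being selective, $\rk$ and $\tk$ are all definable in third-order arithmetic. By Theorem \ref{t:aut}, the three theories that mention $\cu$ do not depend on its choice, so $\cu$ can be quantified away. Thus each of the four theories is one-one reducible to true third-order arithmetic. Myhill's isomorphism theorem completes the proof.
\end{proof}

\begin{corollary}\label{c:gch}
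There is a sentence in the language of partial orders which, provably in $\mathrm{ZFC}+\CH$, holds in $\seq{\PP,\rk}$ if and only if there is a Suslin tree. The same is true of $\seq{\PP(\cu),\tk}$. If $\mathrm{ZFC}$ is consistent, then $\mathrm{ZFC}+\mathrm{GCH}$ decides the first-order theory of neither structure.
\end{corollary}

\begin{proof}
The existence of a Suslin tree is expressible in third-order arithmetic, and the translation above is fixed and provably correct under $\CH$. By theorems of Jensen (see \cite{dj}), both the existence and the non-existence of Suslin trees are consistent with $\mathrm{GCH}$.
\end{proof}

Selectivity of $\cu$ was used to make all reductions internal to one ultrapower. We do not know what replaces this for P-points that have no selective ultrafilter below them. Nor do we know whether Theorem \ref{t:aut} accounts for all the symmetry above the selective ultrafilters.

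\begin{q}
Assume $\CH$. Are the Tukey classes of selective ultrafilters definable without parameters in $\seq{\PP,\tk}$? A positive answer would remove the parameter from the last structure in Theorem \ref{t:main}.
\end{q}

\begin{q}
Assume $\CH$. Is every automorphism of $\seq{\PP(\cu),\rk}$ induced by an automorphism of $M_{\cu}$?
\end{q}

\begin{thebibliography}{99}
\bibitem{blassint} A. Blass, \emph{The intersection of nonstandard models of arithmetic}, J. Symbolic Logic \textbf{37} (1972), 103--106.
\bibitem{blassrk} A. Blass, \emph{The Rudin-Keisler ordering of P-points}, Trans. Amer. Math. Soc. \textbf{179} (1973), 145--166.
\bibitem{blasstypes} A. Blass, \emph{On certain types and models for arithmetic}, J. Symbolic Logic \textbf{39} (1974), 151--162.
\bibitem{blassend} A. Blass, \emph{End extensions, conservative extensions, and the Rudin-Frol\'ik ordering}, Trans. Amer. Math. Soc. \textbf{225} (1977), 325--340.
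\bibitem{dj} K. J. Devlin and H. Johnsbr\aa ten, \emph{The Souslin problem}, Lecture Notes in Math. 405, Springer, 1974.
\bibitem{dmt} N. Dobrinen, J. G. Mijares, and T. Trujillo, \emph{Topological Ramsey spaces from Fra\"iss\'e classes, Ramsey-classification theorems, and initial structures in the Tukey types of p-points}, Arch. Math. Logic \textbf{56} (2017), 733--782.
\bibitem{dt} N. Dobrinen and S. Todorcevic, \emph{Tukey types of ultrafilters}, Illinois J. Math. \textbf{55} (2011), 907--951.
\bibitem{er} P. Erd\H{o}s and R. Rado, \emph{A combinatorial theorem}, J. London Math. Soc. \textbf{25} (1950), 249--255.
\bibitem{kr} B. Kuzeljevic and D. Raghavan, \emph{A long chain of P-points}, J. Math. Log. \textbf{18} (2018), 1850004.
\bibitem{survey} B. Kuzeljevic and D. Raghavan, \emph{Order structure of P-point ultrafilters and their relatives}, arXiv:2404.03238.
\bibitem{laflamme} C. Laflamme, \emph{Forcing with filters and complete combinatorics}, Ann. Pure Appl. Logic \textbf{42} (1989), 125--163.
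\bibitem{weihrauch} S. Lempp, J. S. Miller, A. Pauly, M. I. Soskova, and M. Valenti, \emph{Minimal covers in the Weihrauch degrees}, arXiv:2311.12676.
\bibitem{lns} A. E. M. Lewis, A. Nies, and A. Sorbi, \emph{The first order theories of the Medvedev and Muchnik lattices}, Mathematical Theory and Computational Practice, Lecture Notes in Comput. Sci. 5635, Springer, 2009, 324--331.
\bibitem{rs} D. Raghavan and S. Shelah, \emph{On embedding certain partial orders into the P-points under Rudin-Keisler and Tukey reducibility}, Trans. Amer. Math. Soc. \textbf{369} (2017), 4433--4455.
\bibitem{rt} D. Raghavan and S. Todorcevic, \emph{Cofinal types of ultrafilters}, Ann. Pure Appl. Logic \textbf{163} (2012), 185--199.
\bibitem{rv} D. Raghavan and J. L. Verner, \emph{Chains of P-points}, Canad. Math. Bull. \textbf{62} (2019), 856--868.
\bibitem{rosen} N. I. Rosen, \emph{P points with countably many constellations}, Trans. Amer. Math. Soc. \textbf{290} (1985), 585--596.
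\bibitem{shafer} P. Shafer, \emph{Coding true arithmetic in the Medvedev and Muchnik degrees}, J. Symbolic Logic \textbf{76} (2011), 267--288.
\bibitem{simpson} S. G. Simpson, \emph{First-order theory of the degrees of recursive unsolvability}, Ann. of Math. (2) \textbf{105} (1977), 121--139.
\bibitem{sw} T. A. Slaman and W. H. Woodin, \emph{Definability in the Turing degrees}, Illinois J. Math. \textbf{30} (1986), 320--334.
\bibitem{star} A. Starosolski, \emph{The Rudin-Keisler ordering of P-points under $\mathfrak b=\mathfrak c$}, arXiv:1803.03862.
\end{thebibliography}

\end{document}
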